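\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\proof{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}
\title{\bf\Large Heavy-Traffic Limit Theorems for Many-Server Queues\\ with Infinite-Variance Service Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the limit law of the stationary waiting time in the $GI/GI/n$ queue when the service time tail is regularly varying with index $-\alpha$, $1<\alpha<2$, and the load $\rho$ satisfies $\sqrt n(1-\rho)\to0$. The limit is the supremum, under a negative drift, of a stable L\'evy process, a compensated Poisson integral or a fractional Brownian motion, according as the number $n(1-\rho)$ of spare servers tends to zero, to a positive constant or to infinity. In the last case all moments converge. The proof rests on a pathwise comparison with a system whose servers never idle. We apply the comparison to prove a functional limit theorem for networks of many-server stations.
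\end{abstract}

\section{Introduction}

Let $\{S_i:i\ge1\}$ and $\{U_i:i\ge1\}$ be independent sequences of positive i.i.d.\ random variables on a probability space $(\Omega,\mathscr F,\P)$. We denote by $G$ the distribution of $S=S_1$, by $\bar G=1-G$ its tail and by $1/\mu$ its mean, and we assume that $\E[U_1]=1$. In the \textit{$GI/GI/n$ queue} with arrival rate $\lambda$, the $i$-th job arrives at time
\begin{equation}\label{arr}
A_i:=(U_1+\cdots+U_i)/\lambda ,\qquad A_0:=0,
\end{equation}
and occupies one of $n$ identical servers for $S_i$ units of time. Jobs enter service in order of arrival, and no server idles while a job is waiting. We write
\[
\rho:=\frac{\lambda}{n\mu}\quad\mbox{and}\quad \eps:=1-\rho ,
\]
and call $n\eps$ the \textit{number of spare servers}. If $\eps>0$, then from any initial state the waiting time $W_i$ of the $i$-th job converges in distribution to the \textit{stationary waiting time} $W$; see Kiefer and Wolfowitz \cite{KW}. We are interested in the law of $W$ when $\eps$ is small, $n$ is arbitrary and $S$ has infinite variance.

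For fixed $n$ and finite variance, $\eps W$ has an exponential limit \cite{Kingman,Kollerstrom}. For $n=1$ and regularly varying service times with infinite variance, Boxma and Cohen \cite{BC} obtained a Mittag-Leffler limit; see also \cite{RS}, and \cite[Chapter~10]{WhittBook} for process limits with a fixed number of servers. When both $n$ and $\rho$ are fixed, the tail of $W$ depends on the integer part of $n\eps$; see \cite{Whitt00,FK}. At the other end of the scale lies the regime $\sqrt n\,\eps\to\mathrm{const}>0$ of Halfin and Whitt \cite{HW}, where the limits depend on the entire service distribution \cite{Reed}. For this regime Goldberg and Li \cite{GL}, extending the comparison method of Gamarnik and Goldberg \cite{GG}, proved tightness of the scaled stationary queue length and tail bounds for its limit points when the variance is infinite. The range between the two ends has been studied for exponential service times by Atar \cite{Atar}. The bounds of \cite{LG,Hong} hold for all $n$ and $\rho$, but need more than two moments. To our knowledge, no limit law for $W$ is known in this range when $n\to\infty$ and the variance is infinite.

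In this paper we solve this problem for all sequences with $\sqrt n\,\eps\to0$. Suppose, for instance, that $\bar G(x)\sim\kappa x^{-\alpha}$ with $1<\alpha<2$. We prove that
\[
W\ \mbox{ is of order }\
\begin{cases}
n^{-1}\eps^{-1/(\alpha-1)}, & \mbox{if } n\eps=O(1),\\[2pt]
n^{-1/(\alpha-1)}\eps^{-(3-\alpha)/(\alpha-1)}, & \mbox{if } 1\ll n\eps\ll\sqrt n,
\end{cases}
\]
and we identify the limit laws. The single-server limit persists as long as $n\eps\to0$. If $n\eps$ has a positive limit, a Poisson family of very long jobs competes with the spare servers. If $n\eps\to\infty$, the limit is the supremum of a fractional Brownian motion with Hurst index $(3-\alpha)/2$ and negative drift. In particular, the system then does not behave like a single server of speed $n$.

In order to prove these results we compare the queue with a \textit{saturated system}, whose servers never idle. Its output is a superposition of independent renewal processes. The three scaling regimes of such superpositions, and of related traffic models, are known from Mikosch et al.\ \cite{MRRS} and Gaigalas and Kaj \cite{GK}. Comparisons with autonomous servers go back to Borovkov \cite{Borovkov} and Iglehart and Whitt \cite{IW}, and our upper bound is a pathwise relative of the one in \cite{GG}. The new ingredient is a matching lower bound. We show that once the queue has fallen behind the saturated system over a time window that is long compared with a service time, it does not catch up. The difficulty is caused by jobs that began before the window and are still in service after it. With heavy tails their number can far exceed the queue length.

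Our second contribution is a functional limit theorem for generalized Jackson networks of many-server stations. It is an analogue of the theorem of Reiman \cite{Reiman}, and it yields reflected fractional Brownian motion in the orthant. Such limits have been derived for single-server systems with long-range dependent input \cite{KL,Dai}. Here the long-range dependence is created by i.i.d.\ service times.

Section~2 introduces the coupling. Section~3 states two auxiliary propositions and a moment bound, and derives the main theorem from them. The auxiliary results are proved in Section~4, and networks are treated in Section~5.

\textbf{Notation.} Limits are taken along a sequence of systems whose index is suppressed. The laws of $S$ and $U_1$ do not change along the sequence, and inequalities may fail for finitely many of its members. Constants $C,c>0$ do not depend on the member. We write $\Rightarrow$ for convergence in distribution and $\|f\|_h:=\sup_{0\le t\le h}|f(t)|$. A sequence of processes is $C$-tight if it is tight in the Skorokhod space and all limit points are continuous. Finally, $\pi_b:=\mu\E[S;S>b]$.

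\section{Sample path representations}\label{sec2}

We start the queue with $n$ jobs in service, labelled $k=1-n,\dots,0$. Job $k$ has length $S_k$ and entered service at time $\sigma_k=\tau_k\le0$. The pairs $(-\sigma_k,\sigma_k+S_k)$ are i.i.d., independent of $\{S_i,U_i:i\ge1\}$, and distributed as the age and residual life of a stationary renewal process with interarrival law $G$.

Let $\mathrm{ord}_i$ denote the $i$-th smallest of a family of numbers. Job $i\ge1$ can enter service once it has arrived and $i$ jobs have been completed. Hence its entry time $\tau_i$ in the queue and its entry time $\sigma_i$ in the saturated system are given by
\begin{equation}\label{rec}
\tau_i=A_i\vee\mathrm{ord}_i\{\tau_k+S_k:k<i\}\quad\mbox{and}\quad
\sigma_i=\mathrm{ord}_i\{\sigma_k+S_k:k<i\}.
\end{equation}
We call $\ell_k:=\tau_k-\sigma_k$ the \textit{lag} of job $k$, and put $c_k:=\sigma_k+S_k$.

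\begin{lemma}\label{upper}
For every nondecreasing sequence of arrival times and every $i\ge1$,
\[
(A_i-\sigma_i)^+\le\ell_i\le\max_{1\le k\le i}(A_k-\sigma_k)^+ .
\]
\end{lemma}
\proof The map $\mathrm{ord}_i$ is monotone and commutes with the addition of a constant. Thus, if $0\le\ell_k\le m$ for all $k<i$, then $\mathrm{ord}_i\{\tau_k+S_k:k<i\}$ lies in $[\sigma_i,\sigma_i+m]$. The claim follows by induction. \qed

In the saturated system each $S_i$ is given to a server that is determined by the earlier jobs. The servers therefore perform $n$ independent stationary renewal processes $N_1,\dots,N_n$, and
\[
N(t):=\sum_{j=1}^nN_j(t)=\#\{i\ge1:\sigma_i\le t\}=\#\{k:c_k\le t\},\qquad \tilde N(t):=N(t)-n\mu t .
\]
For the job that a given server holds at time $s$, the pair $(S_k,c_k-s)$ has law
\begin{equation}\label{pair}
\mu\,G(dx)\,dr\,\1_{\{0<r\le x\}} .
\end{equation}
In particular this job is longer than $b$ with probability $\pi_b$. Since the initial residual times have a density, the times $\sigma_i$, $i\ge1$, are a.s.\ distinct.

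For the arrival times (\ref{arr}) we define
\[
\zeta(t):=A_{N(t)}-t,\qquad t\ge0 .
\]
Then $\zeta(\sigma_i)=A_i-\sigma_i$ and $W_i=\ell_i-\zeta(\sigma_i)$, so Lemma~\ref{upper} yields
\begin{equation}\label{Wupper}
\ell_i\ge\zeta(\sigma_i)\quad\mbox{and}\quad W_i\le\sup_{0\le u\le\sigma_i}\zeta(u)-\zeta(\sigma_i).
\end{equation}
Stationary renewal processes are reversible, and the $U_i$ are independent of $N$. Hence $\zeta$ has stationary increments, and the right-continuous version of $\{\zeta(t)-\zeta(t-u):0\le u\le t\}$ has the law of $\{\zeta(u):0\le u\le t\}$. The same is true for $N$.

\section{Main results}

Each member of our sequence comes with a time scale $T$ and a scale $a$ for the unfinished work. The corresponding scales for waiting times and for the relevant job lengths are
\[
w:=a/n\quad\mbox{and}\quad L:=a\wedge T .
\]

\subsection{The saturated system}

\begin{condition}\label{C1}
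The tail $\bar G$ is regularly varying with index $-\alpha$ for some $\alpha\in(1,2)$.
\end{condition}

\begin{condition}\label{C2}
We have $L\to\infty$ and $n\mu TL^2\bar G(L)/a^2\to1$, and one of the following holds:
\[
\mathrm{(S)}\ \ a/T\to0;\qquad \mathrm{(P)}\ \ a=T;\qquad \mathrm{(G)}\ \ a/T\to\infty .
\]
\end{condition}

Since $L^2\bar G(L)\to\infty$ and $L\bar G(L)\to0$, the two conditions imply
\begin{equation}\label{between}
\sqrt{nT}=o(a)\quad\mbox{and}\quad a=o(nT).
\end{equation}

Let $\nu(dx):=\alpha x^{-\alpha-1}dx$. Let $\tilde\Pi$ be a compensated Poisson random measure and $\mathcal W$ a Gaussian white noise on $\mathbb R\times(0,\infty)$, both with intensity $du\,\nu(dx)$. Denote by $f_t(u,x)$ the length of $[u,u+x]\cap[0,t]$, and define
\begin{equation}\label{limits}
X_{\rm S}(t):=\int x\1_{\{0<u\le t\}}\,d\tilde\Pi,\qquad
X_{\rm P}(t):=\int f_t\,d\tilde\Pi,\qquad
X_{\rm G}(t):=\int f_t\,d\mathcal W .
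\end{equation}
The first process is a spectrally positive $\alpha$-stable L\'evy process with
\[
\log\E[e^{-sX_{\rm S}(1)}]=c_\alpha s^\alpha,\qquad c_\alpha:=\frac{\Gamma(2-\alpha)}{\alpha-1}.
\]
The other two have stationary increments and variance
\[
2\int_0^t(t-v)\int_v^\infty(x-v)\nu(dx)\,dv=\frac{2\,t^{3-\alpha}}{(\alpha-1)(2-\alpha)(3-\alpha)} ,
\]
so we may take them continuous. Thus $X_{\rm G}$ is a fractional Brownian motion with Hurst index $(3-\alpha)/2$. The process $X_{\rm P}$ is the Poisson bridge studied in \cite{Gaigalas}.

The limits in the next proposition are in essence those of \cite{GK,MRRS}. We give a proof in Section~\ref{proofA}, because we also need the maximal inequalities and have to allow bounded $n$.

\begin{proposition}\label{saturated}
Under Conditions~\ref{C1} and \ref{C2}, the process $X^T(t):=-\tilde N(Tt)/(\mu a)$ has the following properties.
\begin{enumerate}
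\item[(1)] There is $\gamma\in(1/2,1)$ such that $\E\|X^T\|_h\le Ch^\gamma$ for all $h\ge1$. Moreover, $\limsup\E\|X^T\|_\eta\to0$ as $\eta\downarrow0$.
\item[(2)] Its finite-dimensional distributions converge to those of $X_{\rm S}$, $X_{\rm P}$ or $X_{\rm G}$ in the cases {\rm(S)}, {\rm(P)} or {\rm(G)}, respectively.
\item[(3)] For all $h,\theta>0$,
\[
\lim_{\eta\downarrow0}\limsup\P\Big\{\sup_{0\le s\le t\le h,\ t-s\le\eta}\big(X^T(s)-X^T(t)\big)>\theta\Big\}=0 .
\]
In the cases {\rm(P)} and {\rm(G)} the sequence $X^T$ is $C$-tight.
\end{enumerate}
\end{proposition}

\subsection{Persistence of lags}

The converse to Lemma~\ref{upper} holds under a weaker condition, which by (\ref{between}) follows from Conditions~\ref{C1} and \ref{C2}.

\begin{condition}\label{C3}
We have $\E[S^p]<\infty$ for some $p>1$, $T\to\infty$, $\sqrt{nT}=O(a)$ and $a=o(nT)$.
\end{condition}

For $y>0$ and $0\le s<u$, we put
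\[
d_k:=yw\,(1+S_k/T)\quad\mbox{and}\quad e_s(u):=\#\{k:\sigma_k\le s,\ u\le c_k<u+d_k\}.
\]
If the jobs in service at time $s$ have lags that are too small by at most $d_k$, then $e_s(u)$ bounds the number of them that are completed too early at time $u$. The following proposition is the key result of the paper. It is proved in Section~\ref{proofB}.

\begin{proposition}\label{lags}
Assume Condition~\ref{C3}, and fix $y,\theta>0$ and $0<\eta<h$. There are events $\Omega_s$, $s\ge0$, determined by the saturated system, such that $\inf_s\P(\Omega_s)\to1$ and the following holds on $\Omega_s$. For every nondecreasing sequence of arrival times and every $\ell\in\mathbb R$, the inequalities
\begin{equation}\label{hyp}
\ell_k\ge\ell\ \mbox{ if } s<\sigma_k\le s+\eta T,\qquad
\ell_k\ge\ell-d_k\ \mbox{ if }\sigma_k\le s<c_k,
\end{equation}
imply that
\[
\ell_i\ge\ell-\theta w\quad\mbox{whenever } s<\sigma_i\le s+hT .
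\]
Moreover, on $\Omega_s$ we have $e_s(u)\le\theta a$ for all $u\in[s+\eta T,s+hT]$.
\end{proposition}

\subsection{Stationary waiting times}

Under Condition~\ref{C1} there is a function $\psi$, regularly varying at zero with index $-1/(\alpha-1)$, such that
\[
\mu\,\psi(z)\,\bar G(\psi(z))\sim z\quad\mbox{as } z\downarrow0;
\]
see \cite[Theorem~1.5.12]{BGT}. We are now in a position to state the main result. Every sequence with $n\eps^2\to0$ has a subsequence that falls under one of its three cases.

\begin{theorem}\label{main}
Assume Condition~\ref{C1}, $\E[U_1^2]<\infty$, $\eps>0$ and $n\eps^2\to0$.
\begin{enumerate}
\item[(1)] If $n\eps\to0$, then
\[
\frac{nW}{\psi(\eps)}\Rightarrow\sup_{t\ge0}\{X_{\rm S}(t)-t\}.
\]
The limit has Laplace transform $(1+c_\alpha s^{\alpha-1})^{-1}$.
\item[(2)] If $n\eps\to\beta\in(0,\infty)$, then
\[
\frac{nW}{\psi(1/n)}\Rightarrow\sup_{t\ge0}\{X_{\rm P}(t)-\beta t\}.
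\]
\item[(3)] If $n\eps\to\infty$, then
\[
\frac{W}{\eps\,\psi(n\eps^2)}\Rightarrow\sup_{t\ge0}\{X_{\rm G}(t)-t\},
\]
and all moments converge.
\end{enumerate}
\end{theorem}

The convergence of moments uses the following lemma, whose proof is given in Section~\ref{proofC}.

\begin{lemma}\label{moments}
In case {\rm(3)} of Theorem~\ref{main}, $\limsup\E\big[(W/(\eps\psi(n\eps^2)))^q\big]<\infty$ for every $q>0$.
\end{lemma}

\noindent\textit{Proof of Theorem~\ref{main}.} In the three cases we choose
\[
(1)\ \ a=\psi(\eps),\ T=\frac a{n\eps};\qquad (2)\ \ a=T=\psi(1/n);\qquad (3)\ \ T=\psi(n\eps^2),\ a=n\eps T .
\]
Then Condition~\ref{C2} holds with (S), (P) and (G), respectively, and $d_T:=n\eps T/a$ converges to $d=1$, $\beta$ and $1$. Let $X$ be the corresponding process in (\ref{limits}). We have to prove that $W/w\Rightarrow M:=\sup_{t\ge0}\{X(t)-dt\}$. Fix $\theta\in(0,1)$.

\smallskip
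\textit{Step 1: the free process.} Put $Z(v):=-\zeta(Tv)/w$ and $Z^\circ(v):=Z(v)+d_Tv/\rho$. Since $\lambda w=\rho\mu a$,
\[
Z^\circ(v)=\frac1\rho X^T(v)-\frac1{\rho\mu a}\sum_{i=1}^{N(Tv)}(U_i-1).
\]
By Doob's inequality and (\ref{between}), the supremum of the modulus of the last term over $[0,h]$ has expectation at most $C\sqrt{nTh}/a=o(1)\sqrt h$. Hence $Z^\circ$ has the properties (1)--(3) of Proposition~\ref{saturated}. Summing over dyadic intervals gives
\begin{equation}\label{envelope}
\E\sup_{v\ge h}\frac{|Z^\circ(v)|}{v}\le Ch^{\gamma-1}\quad(h\ge1),\qquad \E\sup_{v\ge0}\frac{|Z(v)|}{1+v}\le C .
\end{equation}
By the first bound, $Z\le0$ on $[h,\infty)$ with probability at least $1-Ch^{\gamma-1}$. Therefore $\sup Z$ is tight, and $M<\infty$ a.s.\ by property (2). By property (3) and the right-continuity of $X$, there is a finite grid $V\subset[0,\infty)$, containing $0$ and at least one other point, such that $M_V:=\max_{v\in V}\{X(v)-dv\}$ satisfies
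\begin{equation}\label{grid}
\limsup\P\Big\{\sup_{v\ge0}Z(v)>\max_{v\in V}Z(v)+\theta\Big\}\le\theta\quad\mbox{and}\quad \P\{M>M_V+\theta\}\le\theta .
\end{equation}

\textit{Step 2: comparison.} For $t>T\max V$ define
\[
Z_t(v):=\frac{\zeta(t-Tv)-\zeta(t)}w\quad(0\le v\le t/T),\qquad M_t:=\max_{v\in V}Z_t(v).
\]
By reversibility, the right-continuous version of $Z_t$ has the law of $Z$ on $[0,t/T]$. In particular the law of $M_t$ does not depend on $t$, and it converges to that of $M_V$. Let
\[
\omega_s:=w^{-1}\sup_{s\le u\le s+\eta T}|\zeta(u)-\zeta(s)|,\qquad I_t:=\{i:t<\sigma_i\le t+\eta T\}.
\]
By property (1) we can choose $\eta\in(0,1)$ such that $\limsup\P\{\omega_s>\theta\}\le\theta/|V|$; this probability does not depend on $s$. By (\ref{envelope}) and reversibility we can choose $y$ such that, for each $s$,
\begin{equation}\label{env2}
\zeta(u)\ge\zeta(s)-yw\big(1+(s-u)/T\big)\quad\mbox{for all } u\in[0,s]
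\end{equation}
with probability at least $1-\theta/|V|$.

From (\ref{Wupper}) we have $W_i/w\le\sup_vZ_t(v)+2\omega_t$ for all $i\in I_t$. For the converse, let $v\in V$, $s:=t-Tv$ and $\ell:=\zeta(s)-w\omega_s$. Suppose that (\ref{env2}) holds and that the $n$ initial jobs have been completed by time $s$. Then (\ref{hyp}) holds, because $\ell_k\ge\zeta(\sigma_k)$ for $k\ge1$, and $s-\sigma_k<S_k$ for the jobs in service at time $s$. Proposition~\ref{lags} with $h=1+\max V$ shows that on $\Omega_s$,
\[
W_i/w=(\ell_i-\zeta(\sigma_i))/w\ge Z_t(v)-\omega_s-\omega_t-\theta,\qquad i\in I_t .
\]
For each member of the sequence, the probability that an initial job is in service at time $s$ vanishes as $t\to\infty$. Combining the two bounds with (\ref{grid}), we obtain
\begin{equation}\label{sandwich}
\limsup\ \limsup_{t\to\infty}\P\Big\{\max_{i\in I_t}|W_i/w-M_t|>3\theta\Big\}\le3\theta ,
\end{equation}
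where the outer limit is taken along the sequence of systems.

\smallskip
\textit{Step 3: averaging.} Let $f:\mathbb R\to[0,1]$ be $1$-Lipschitz. For a fixed system, $W_i\Rightarrow W$ and $N(t)/(n\mu t)\to1$ in $L^1$. Hence
\[
\E f(W/w)=\lim_{K\to\infty}\frac1K\sum_{k=0}^{K-1}\E\Big[\frac1{n\mu\eta T}\sum_{i\in I_{k\eta T}}f(W_i/w)\Big].
\]
Uniformly in $t$, we have $\E\big||I_t|/(n\mu\eta T)-1\big|=O(a/(nT))\to0$. Thus (\ref{sandwich}) gives $\limsup|\E f(W/w)-\E f(M_V)|\le6\theta$. By (\ref{grid}), $|\E f(M_V)-\E f(M)|\le2\theta$. Since $\theta$ is arbitrary, $W/w\Rightarrow M$.

The Laplace transform in (1) is the Pollaczek--Khinchine formula $s/(s+c_\alpha s^\alpha)$ for the spectrally positive L\'evy process $X_{\rm S}(t)-t$. The convergence of moments in (3) follows from Lemma~\ref{moments}. \qed

\begin{remark}{\rm
By the distributional form of Little's law \cite{HN}, the stationary number $Q$ of waiting jobs is distributed as the number of points of the stationary arrival process in an independent interval of length $W$. Since $\lambda w\sim\mu a\to\infty$, it follows that $Q/(\mu a)\Rightarrow M$ in all three cases.}
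\end{remark}

\subsection{An example}

\begin{example}{\rm (Pareto tails and staffing)
If $\bar G(x)\sim\kappa x^{-\alpha}$, we may take $\psi(z)=(\mu\kappa/z)^{1/(\alpha-1)}$. For $1\ll n\eps\ll\sqrt n$, Theorem~\ref{main} gives the following substitute for Kingman's formula:
\[
\E[W]\sim m_\alpha\Big(\frac{\mu\kappa}{n\,\eps^{3-\alpha}}\Big)^{1/(\alpha-1)},\qquad m_\alpha:=\E\sup_{t\ge0}\{X_{\rm G}(t)-t\}\in(0,\infty).
\]
Hence waiting times are comparable to service times when the number of spare servers is of order $n^{(2-\alpha)/(3-\alpha)}$. For exponential service times a bounded number of spare servers achieves this \cite{Atar}.}
\end{example}

\section{Proofs of the auxiliary results}

\subsection{Proof of Proposition~\ref{saturated}}\label{proofA}

We separate short jobs from long ones. Let $b$ be large enough that $\pi_b\le1/2$, and put $\mu_b:=\mu/(1-\pi_b)=1/\E[S;S\le b]$. Let $\chi_j(u)$ be the indicator that server $j$ of the saturated system holds a job longer than $b$ at time $u$. Then
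\begin{equation}\label{split}
\tilde N=R^b-\mu_bB^b,\qquad R^b:=\sum_{j=1}^nR^b_j,\qquad B^b(t):=\int_0^t\sum_{j=1}^n(\chi_j(u)-\pi_b)\,du,
\end{equation}
where
\[
R^b_j(t):=N_j(t)-\mu_b\int_0^t(1-\chi_j(u))\,du .
\]
The processes $R_j^b$ are i.i.d., centered, and have stationary increments. Karamata's theorem \cite[Sections~1.5--1.6]{BGT} gives, for large $b$,
\begin{equation}\label{karamata}
\pi_b\le Cb\bar G(b)\quad\mbox{and}\quad v_b:=\E[S^2;S\le b]\le Cb^2\bar G(b).
\end{equation}

\begin{lemma}\label{short}
For all $n\ge1$ and $t>0$, we have $\E\|R_1^b\|_t^2\le Ctv_b$ and $\E\|R^b\|_t\le C\sqrt{ntv_b}$.
\end{lemma}
\proof Let $r_0$ be the residual time of the initial job of server $1$, and let $S_1',S_2',\dots$ be the lengths of its later jobs. We approximate $R_1^b$ by the martingale
\[
m(u):=\sum_{i=1}^{N_1(u)}\big(1-\mu_bS_i'\1_{\{S_i'\le b\}}\big).
\]
The two processes differ only through the initial job and the unfinished part of the current one, so
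\[
\|R_1^b-m\|_t\le\mu_b(r_0\wedge t)(1-\chi_1(0))+\mu_b\max_{i\le N_1(t)}S_i'\1_{\{S_i'\le b\}} .
\]
The event $\{N_1(t)\ge i\}$ is determined by $r_0,S_1',\dots,S_{i-1}'$, and $\E N_1(t)=\mu t$. By Doob's inequality and Wald's identity, $\E\|m\|_t^2\le4\mu\mu_b^2tv_b$, and the square of the maximum above has expectation at most $\mu tv_b$. By (\ref{pair}),
\[
\E[(r_0\wedge t)^2(1-\chi_1(0))]\le t\,\E[r_0(1-\chi_1(0))]=\mu tv_b/2 .
\]
This proves the first bound.

For the second we use the bracketing inequality \cite[Theorem~2.14.2]{VW}. It states that for i.i.d.\ variables $\xi_j$ and a class $\mathcal F$ of functions with envelope $F$,
\[
\E\sup_{f\in\mathcal F}\Big|\sum_{j=1}^n\big(f(\xi_j)-\E f(\xi_j)\big)\Big|\le C\sqrt n\,\|F\|_{L^2}\int_0^1\sqrt{1+\log\mathcal N(z\|F\|_{L^2})}\,dz,
\]
where $\mathcal N(z)$ is the number of brackets of $L^2$-size $z$ needed to cover $\mathcal F$. We apply it to the functionals $R_1^b(u)$, $u\le t$, with $F=\|R_1^b\|_t+\sqrt{tv_b}$. Divide $[0,t]$ into $k$ equal intervals. By the first bound and stationarity, each interval yields one bracket of size at most $C\sqrt{tv_b/k}$. Thus $\mathcal N(z\|F\|_{L^2})\le Cz^{-2}$, and the integral is bounded. \qed

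The sum $\sum_j\chi_j(u)$ is binomial with parameters $n$ and $\pi_b$. Therefore
\begin{equation}\label{long}
\E\|B^b\|_t\le t\min\{2n\pi_b,\sqrt{n\pi_b}\}\quad\mbox{and}\quad \E[B^b(t)^2]\le t^2n\pi_b .
\end{equation}

\noindent\textit{Proof of (1).} Take $t=hT$ and $b=hL$, and put $q_h:=\bar G(hL)/\bar G(L)$. We use the first term of the minimum in (\ref{long}) when $L=a$, and the second when $L=T$. From Lemma~\ref{short}, (\ref{karamata}) and Condition~\ref{C2},
\[
\E\|X^T\|_h\le C\big(h^{3/2}q_h^{1/2}+h^2q_h\big).
\]
Fix $\alpha'\in(1,\alpha)$. By Potter's bounds, $q_h\le2h^{-\alpha'}$ for all $h\ge1$, which gives the first claim with $\gamma=(3-\alpha')/2$. The second follows from $q_\eta\to\eta^{-\alpha}$.

\smallskip
From now on let $b=\delta L$ with $\delta>0$ fixed. Then $\mu_b\to\mu$, and Lemma~\ref{short} gives
\begin{equation}\label{negl}
\limsup a^{-1}\E\|R^b\|_{hT}\le C\sqrt h\,\delta^{1-\alpha/2},
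\end{equation}
which vanishes as $\delta\downarrow0$. We put $\hat B(t):=B^b(Tt)/a$.

\smallskip
\noindent\textit{Proof of (3).} By (\ref{split}) and (\ref{negl}), it suffices to consider $\hat B$. In case (S), $\hat B(s)-\hat B(t)\le(n\pi_bT/a)(t-s)$ for $s\le t$, and $n\pi_bT/a$ is bounded. In the cases (P) and (G), the derivative of $\hat B$ has second moment at most $n\pi_bT^2/a^2$, which is bounded. Hence $\hat B$ is $C$-tight by the Cauchy--Schwarz inequality.

\smallskip
\noindent\textit{Proof of (2).} Let $X_\delta$ be the process obtained by restricting the relevant integral in (\ref{limits}) to $\{x>\delta\}$. The omitted part has variance at most $t\int_0^\delta x^2\nu(dx)$. In view of (\ref{negl}), it suffices to prove that the finite-dimensional distributions of $\hat B$ converge to those of $X_\delta$.

In the cases (S) and (P) we have $L=a$ and $n\mu T\bar G(xL)\to x^{-\alpha}$. Hence the points $(i/(n\mu T),S_i/L)$, $i\ge1$, with $S_i>b$ converge to a Poisson process with intensity $du\,\nu(dx)$ on $(0,\infty)\times(\delta,\infty)$. By part (1) and (\ref{between}), $N(Tv)/(n\mu T)\to v$ locally uniformly in probability. We may therefore replace $i/(n\mu T)$ by $\sigma_i/T$.

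The initial jobs are i.i.d.\ and independent of $\{S_i:i\ge1\}$. In case (S), the expected number $n\pi_b=O(a/T)$ of long ones tends to zero. In case (P), it follows from (\ref{pair}) and Karamata's theorem that the points $(\sigma_k/T,S_k/L)$ of the long ones converge to an independent Poisson process with intensity $du\,\nu(dx)$ on $\{-x<u\le0,\ x>\delta\}$, a set of finite measure. Now
\[
\hat B(t)=\frac1a\sum_{k:\,S_k>b}\big|[\sigma_k,c_k]\cap[0,Tt]\big|-\frac{n\pi_bT}{a}\,t ,
\]
and $n\pi_bT/a\to\int_\delta^\infty x\nu(dx)$. A job whose point converges to $(u,x)$ contributes $f_t(u,x)$ to the limit in case (P). In case (S) it contributes $x\1_{\{0<u\le t\}}$, provided $u\ne t$. This proves the claim in these two cases.

In case (G), $\hat B(t)$ is a sum of $n$ centered i.i.d.\ terms bounded by $tT/a\to0$. By the Lindeberg theorem and stationarity of the increments, we only need to compute the limiting variance. By (\ref{pair}), a server holds the same long job at times $0$ and $vT$ with probability $\mu\E[(S-vT)^+;S>b]$. By Wald's identity, it holds two different long jobs with probability at most $C\pi_b(1+vT)\bar G(b)=o(\pi_b)$. Since also $\pi_b^2=o(\pi_b)$ and $n\pi_bT^2/a^2$ is bounded,
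\[
\frac{nT^2}{a^2}\,\mathrm{Cov}\big(\chi_1(0),\chi_1(vT)\big)\to\int_\delta^\infty(x-v)^+\nu(dx),
\]
boundedly in $v$. Thus $\mathrm{Var}\,\hat B(t)\to2\int_0^t(t-v)\int_\delta^\infty(x-v)^+\nu(dx)\,dv=\mathrm{Var}\,X_\delta(t)$. \qed

\subsection{Proof of Proposition~\ref{lags}}\label{proofB}

We construct a lower barrier for the lags that decreases in small steps. Each step delays enough ordinary jobs, relative to the barrier, to make up for the old jobs that are completed too early.

Put $H:=\eta T$, $\pi:=\pi_H$ and $\Lambda:=\log(nT)$. By Condition~\ref{C3}, $\pi\le CT^{1-p}$. Choose $0<b_1<b_2$ with $q:=\P\{b_1\le S\le b_2\}>0$, and call job $k$ \textit{ordinary} if $S_k\in[b_1,b_2]$. Cover $(s+H,s+hT]$ by $O(T)$ consecutive \textit{blocks}
\[
\big(s+H+(j-1)b_1,\ s+H+jb_1\big],\qquad j\ge1 .
\]
A block is \textit{active} if it contains a point $u$ with $e_s(u)>0$. Let $K$ be the number of active blocks. By stationarity, the probabilities below do not depend on $s$.

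If $n\le T^{(p-1)/2}$, then $n\pi\to0$. In this case let $\Omega_s$ be the event that all jobs in service at time $s$ are completed before $s+H$. Its probability is at least $1-n\pi$. On it, $e_s$ vanishes on $[s+H,\infty)$ and $K=0$, and we pass directly to Step~3 with $\delta=0$. In Steps~1 and~2 we may thus assume that $n>T^{(p-1)/2}$. Then $n\to\infty$ and $\Lambda=O(\log n)$.

\smallskip
\textit{Step 1: old jobs.} Let $u_0\ge s+H$ and $z>0$. By (\ref{pair}), the job that a given server holds at time $s$ satisfies $u_0\le c_k<u_0+z+d_k$ with probability at most
\begin{equation}\label{old}
\mu\E\big[z+yw(1+S/T);\,S>H\big]\le C(z+w)\pi/T .
\end{equation}
Here we used that $1\le S/H$ on $\{S>H\}$.

We first take $z=w$. On each interval $[u_0,u_0+w)$, the function $e_s$ is bounded by a binomial variable with mean at most $C_1a\pi/T$. A binomial variable with mean $m$ exceeds $2m+x$ with probability at most $e^{-x}$, and $O(nT)$ such intervals cover $[s+H,s+hT]$. Hence, with probability tending to one,
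\begin{equation}\label{ebar}
e_s(u)\le\bar e:=2C_1a\pi/T+2\Lambda\quad\mbox{for all } u\in[s+H,s+hT].
\end{equation}
Note that $\bar e=o(a)$ and $\bar e=o(n)$.

Next we take $z=b_1$ in (\ref{old}) and sum over servers and blocks. This gives $\E K\le C\min\{T,(n+a)\pi\}$. Since $\sqrt{nT}=O(a)$,
\[
\min\{T,(n+a)\pi\}\le\sqrt{nT\pi}+a\pi\le Ca\sqrt\pi\quad\mbox{and}\quad T\le Ca\sqrt{T/n}.
\]
Consequently,
\begin{equation}\label{Kbound}
\frac{\Lambda\,\E K}{a}\le C\Lambda\min\big\{\sqrt\pi,\sqrt{T/n}\big\}\to0 ,
\end{equation}
where we use the first term of the minimum if $T\ge\sqrt n$, and the second otherwise.

\smallskip
\textit{Step 2: ordinary jobs.} Put $\delta:=16\bar e/(n\mu q)$, so that $\delta\to0$. In a half-open interval of length $\delta/2\le b_1$, a server completes at most one ordinary job, and it does so with probability $\mu q\delta/2$. The total number of such completions is therefore binomial with mean $8\bar e$. By Chernoff's bound it is smaller than $\bar e$ with probability at most $e^{-\bar e}\le(nT)^{-2}$. A union bound over a grid of $O(nT)$ such intervals shows that, with probability tending to one,
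\begin{equation}\label{ordinary}
\#\{k\mbox{ ordinary}:u-\delta\le c_k<u\}\ge\bar e\quad\mbox{for all } u\in[s+H,s+hT].
\end{equation}
Moreover, $K\le CT$ and (\ref{Kbound}) give
\[
\E[K\delta/w]\le C\pi+C\Lambda\,\E K/a\to0 .
\]
Let $\Omega_s$ be the event on which (\ref{ebar}), (\ref{ordinary}) and $K\delta\le\theta w$ hold.

\smallskip
\textit{Step 3: the barrier.} We work on $\Omega_s$ and assume (\ref{hyp}). For $u>s$ define
\[
g(u):=\ell-\delta\cdot\#\{\mbox{active blocks that meet }(s,u]\}.
\]
This function is nonincreasing, equals $\ell$ on $(s,s+H]$, and is at least $\ell-\theta w$. If $u$ lies in an active block, then
\begin{equation}\label{step}
g(v)\ge g(u)+\delta\quad\mbox{for } s<v<u-b_1 .
\end{equation}
We prove by induction on $i$ that $\ell_i\ge g(\sigma_i)$ whenever $s<\sigma_i\le s+hT$. For $\sigma_i\le s+H$ this is part of (\ref{hyp}). Let $u:=\sigma_i>s+H$, and call a job $k<i$ \textit{early} if
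\[
\tau_k+S_k=c_k+\ell_k<u+g(u).
\]
By (\ref{rec}), it suffices to prove that at most $i-1$ jobs are early.

An early job with $c_k\ge u$ has $\ell_k<g(u)$. By the induction hypothesis and the monotonicity of $g$, it satisfies $\sigma_k\le s$. Then (\ref{hyp}) gives $c_k<u+g(u)-\ell+d_k\le u+d_k$. Thus there are at most $e_s(u)$ early jobs with $c_k\ge u$. The number of all jobs with $c_k<u$ is $N(u-)\le i-1$. If $e_s(u)=0$, we are done.

If $e_s(u)>0$, then $u$ lies in an active block. By (\ref{ebar}) and (\ref{ordinary}), at least $e_s(u)$ ordinary jobs have $c_k\in[u-\delta,u)$. Since $H>\delta+b_2$, they satisfy $s<\sigma_k<u-b_1$. By the induction hypothesis and (\ref{step}), they have $\ell_k\ge g(u)+\delta$, so none of them is early. Hence at most $N(u-)-e_s(u)$ early jobs have $c_k<u$, and at most $i-1$ jobs are early in total. \qed

\subsection{Proof of Lemma~\ref{moments}}\label{proofC}

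We use the scales of case (3) and put $\beta:=n\eps=a/T\to\infty$ and $r:=n\mu(1-\eps/2)$. From (\ref{Wupper}) we have $W_i\le\Xi(\sigma_i)/r+\Xi_i'$, where
\[
\Xi(t):=\sup_{0\le u\le t}\{r(t-u)-N(t)+N(u)\},\qquad \Xi_i':=\max_{0\le k\le i}\{(i-k)/r-(A_i-A_k)\}.
\]
Let $\vartheta:=\eps/\E[U_1^2]$. Since $\lambda/r\le1-\eps/2$ and $\E e^{-\vartheta U_1}\le\exp(-\vartheta+\vartheta^2\E[U_1^2]/2)$, we have $\E e^{\vartheta(\lambda/r-U_1)}\le1$. The maximal inequality for positive supermartingales gives
\[
\P\{\Xi_i'>xw\}\le e^{-\vartheta\lambda wx}\le e^{-x},
\]
because $\eps\lambda w=\rho\mu n\eps^2T\sim\mu^2T^2\bar G(T)\to\infty$.

The process $\Xi$ starts from zero, grows at rate $r$, and jumps to $(\Xi(\sigma_i-)-1)^+$ at time $\sigma_i$. Comparing the upward and downward variation of $(\Xi-z)^+$, we find for $z>0$ that
\[
\#\{1\le i\le N(t):\Xi(\sigma_i)>z\}\le r\int_0^t\1_{\{\Xi(u)\ge z\}}\,du .
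\]
By reversibility, $\Xi(u)$ is stochastically smaller than $\Xi_\infty:=\sup_{v\ge0}\{-\tilde N(v)-\mu\beta v/2\}$. We take $z=\mu ax$, so that $z/r\le2xw$, and average over $i$. This yields
\begin{equation}\label{tailW}
\P\{W>3xw\}\le e^{-x}+\P\{\Xi_\infty\ge\mu ax\}\le e^{-x}+\sum_{k\ge0}\P\{\Theta_{2^kx}\ge\beta/4\},
\end{equation}
where $\Theta_h:=\sup_{v\le hT}\{-\tilde N(v)\}/(\mu hT)$.

The variable $\Theta_h$ is a supremum of sums of $n$ centered i.i.d.\ terms, each bounded above by one. For such suprema Bousquet's inequality \cite[Theorem~2.3]{Bousquet} implies
\[
\P\{\Theta_h\ge\E\Theta_h+z\}\le(1+z/\Sigma)^{-z/2},\qquad \Sigma:=2\E\Theta_h+\sup_{v\le hT}\frac{\mathrm{Var}\,\tilde N(v)}{(\mu hT)^2}.
\]
For $h\ge1$, Proposition~\ref{saturated}(1) gives $\E\Theta_h\le C\beta h^{\gamma-1}$. By Lemma~\ref{short} and (\ref{long}) with $b=hT$, the second term of $\Sigma$ is at most $CnhT\bar G(hT)\le C\beta^2h^{1-\alpha'}$, where $\alpha'=3-2\gamma$. Thus $\Sigma\le C\beta^2h^{\gamma-1}$, and $\E\Theta_h\le\beta/8$ for all $h$ above a fixed constant. For such $h$ and any fixed $\beta_0\le\beta$,
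\[
\P\{\Theta_h\ge\beta/4\}\le\big(1+ch^{1-\gamma}/\beta\big)^{-\beta/16}\le\big(1+ch^{1-\gamma}/\beta_0\big)^{-\beta_0/16}.
\]
Since $\beta_0$ can be chosen arbitrarily large, the lemma follows from (\ref{tailW}). \qed

\section{Application to networks of many-server stations}

In this section we consider an open network of $J$ stations. Station $j$ has $n_j$ servers and i.i.d.\ service times with law $G_j$ and mean $1/\mu_j$. It works as in Section~\ref{sec2} and starts from the state described there, with $Q_j(0)$ additional jobs waiting. Let $E^0_j(t)$ be the number of external arrivals in $(0,t]$. A job that leaves station $k$ joins station $j$ with probability $p_{kj}$, independently of all other routing decisions. The matrix $P=(p_{kj})$ has spectral radius less than one. Let $\Phi_{kj}(i)$ be the number of the first $i$ departures from $k$ that go to $j$.

From now on $N_j$ denotes the total output of the saturated system of station $j$, and $\tilde N_j(t)=N_j(t)-n_j\mu_jt$. Let $D_j(t)$ be the actual number of departures by time $t$. The cumulative input and the number of waiting jobs are
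\[
E_j=Q_j(0)+E_j^0+\sum_k\Phi_{kj}(D_k)\quad\mbox{and}\quad Q_j=(E_j-D_j)^+ .
\]
We write $\hat f(t):=f(Tt)/a$, and define the \textit{free process} $\mathcal X$ by
\[
\mathcal X_j:=Q_j(0)+E_j^0+\sum_k\Phi_{kj}(N_k)-N_j .
\]
Recall the reflection map of Harrison and Reiman \cite{HR}; see also \cite[Chapter~14]{WhittBook}. For a c\`adl\`ag path $x$ with $x(0)\ge0$, the equation
\begin{equation}\label{HRmap}
y^*(t)=\sup_{u\le t}\big(P^\top y^*(u)-x(u)\big)^+
\end{equation}
has a unique solution, and $\mathcal R(x):=x+(I-P^\top)y^*\ge0$. Both $y^*$ and $\mathcal R(x)$ are Lipschitz functions of $x$ in the norms $\|\cdot\|_h$, and they are continuous paths if $x$ is.

\begin{theorem}\label{network}
Suppose that every station satisfies Condition~\ref{C3} with the same scales $T$ and $a$, that the processes $\tilde N_j(T\cdot)/a$ are $C$-tight, and that $\hat{\mathcal X}$ converges in distribution to a continuous process $\xi$. Then $\hat Q\Rightarrow\mathcal R(\xi)$ in $\mathbb D([0,\infty),\mathbb R^J)$.
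\end{theorem}

We first treat a single station with an arbitrary input $E$. Let $Y:=N-D\ge0$ be its lost output, and let $F:=N-E$.

\begin{lemma}\label{station}
Fix $h>0$. For every input and all $t\le h$,
\begin{equation}\label{crude}
\hat Y(t)\le\sup_{u\le t}\hat F(u)^++4a^{-1}\|\tilde N\|_{hT}.
\end{equation}
Assume Condition~\ref{C3} and that $\tilde N(T\cdot)/a$ is $C$-tight, and fix $y,\theta>0$ and $\eta\in(0,h)$. Then, with probability tending to one, every input with $\|\hat F\|_h\le y$ satisfies, for all $t\le h$,
\begin{equation}\label{fine}
\sup_{0\le v\le t-3\eta}\ \inf_{v\le u\le v+3\eta}\hat F(u)-\theta\ \le\ \hat Y(t)\ \le\ \sup_{u\le t}\hat F(u)^++\theta .
\end{equation}
\end{lemma}
\proof Let $f:=\sup_{u\le tT}F(u)^+$ and $\ell:=(f+\omega)/(n\mu)$, where $\omega$ is any number that bounds the oscillation of $\tilde N$ over all subintervals of $[0,hT]$ of length at most $\ell$. Then $E(u)\ge N(u)-f\ge N(u-\ell)$ for $u\in[\ell,tT]$. Thus $A_i\le\sigma_i+\ell$ whenever $\sigma_i\le tT-\ell$, and by Lemma~\ref{upper} these jobs have lag at most $\ell$. Consequently $D(tT)\ge N((tT-\ell)^+)$, and
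\[
Y(tT)\le n\mu\ell+\omega=f+2\omega .
\]
The choice $\omega=2\|\tilde N\|_{hT}$ gives (\ref{crude}). Since $w=o(T)$, with probability tending to one $\tilde N$ oscillates by at most $\theta a/4$ over all subintervals of $[0,hT]$ of length $(y+\theta)w/\mu$. On this event the choice $\omega=\theta a/4$ gives the upper bound in (\ref{fine}).

For the lower bound we intersect this event with the events $\Omega_s$ of Proposition~\ref{lags} for the finitely many multiples $s$ of $\eta T$ in $[0,hT]$. We use the proposition with $y/\mu$ and $\theta/(4(1\vee\mu))$ in place of $y$ and $\theta$. Let $v\le t-3\eta$, and let $\varphi$ be the infimum in (\ref{fine}). We may assume that $\varphi>\theta$. Choose $s\in[vT,(v+\eta)T]$ and put $\ell:=(\varphi-\theta/4)w/\mu=o(T)$. For $u\in[s+\ell,s+\ell+\eta T]$,
\[
E(u)\le N(u)-\varphi a\le N(u-\ell).
\]
Hence $A_k\ge\sigma_k+\ell$ whenever $s<\sigma_k\le s+\eta T$. Since all lags are nonnegative and $\ell<d_k$, the inequalities (\ref{hyp}) hold. It follows that every job with $s<\sigma_k\le tT$ has lag at least $\ell':=(\varphi-\theta/2)w/\mu$. A job counted in $D(tT)$ therefore has $c_k\le tT-\ell'$, or else it is counted in $e_s(tT-\ell')$. As $tT-\ell'\ge s+\eta T$,
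\[
Y(tT)\ge N(tT)-N(tT-\ell')-\theta a/4\ge(\varphi-\theta)a .
\]
\qed

\noindent\textit{Proof of Theorem~\ref{network}.} Let $\tilde\Phi_{kj}(i):=\Phi_{kj}(i)-p_{kj}i$. From the definitions,
\begin{equation}\label{balance}
F=P^\top Y-\mathcal X+\Delta,\qquad \Delta_j:=\sum_k\big[\tilde\Phi_{kj}(N_k)-\tilde\Phi_{kj}(D_k)\big].
\end{equation}
By Donsker's theorem and $\sqrt{n_kT}=O(a)$, the processes $\tilde\Phi_{kj}(\lfloor n_kT\cdot\rfloor)/a$ are $C$-tight. Since $D_k\le N_k$ and $N_k(hT)=O_\P(n_kT)$, we get $\|\hat\Delta\|_h=O_\P(1)$. By (\ref{crude}), the vector $m:=(\|\hat Y_j\|_h)_j$ satisfies $m\le P^\top m+O_\P(1)$. The matrix $(I-P^\top)^{-1}$ is nonnegative, so $m=O_\P(1)$. Hence $\|\hat F\|_h=O_\P(1)$. Moreover $\|N_k-D_k\|_{hT}=o_\P(n_kT)$, which implies $\|\hat\Delta\|_h\to0$ in probability.

Let $y^*$ solve (\ref{HRmap}) with $x=\hat{\mathcal X}$, and put $m^\pm_j:=\sup_{t\le h}(\hat Y_j(t)-y_j^*(t))^\pm$. The upper bound in (\ref{fine}) and (\ref{balance}) give
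\[
m^+\le P^\top m^++o_\P(1).
\]
For the lower bound we note that $\hat F\ge P^\top y^*-\hat{\mathcal X}-P^\top m^--o_\P(1)$ on $[0,h]$. The sequence $P^\top y^*-\hat{\mathcal X}$ is $C$-tight and nonpositive at time zero, and $\hat Y\ge0$. Letting $\eta,\theta\downarrow0$ in (\ref{fine}), we obtain
\[
m^-\le P^\top m^-+o_\P(1).
\]
Thus $\|\hat Y-y^*\|_h\to0$ in probability. Finally, $\hat E-\hat D=\hat Y-\hat F=\mathcal R(\hat{\mathcal X})+o_\P(1)$ uniformly on $[0,h]$. The claim follows by taking positive parts and applying the continuous mapping theorem. \qed

\begin{corollary}\label{fbm}
Suppose that the stations have independent service times and initial jobs, that each $G_j$ satisfies Condition~\ref{C1} with the same $\alpha$, and that
\[
T\to\infty,\qquad a/T\to\infty,\qquad n_j\mu_j^3T^3\bar G_j(T)/a^2\to v_j\in(0,\infty).
\]
Suppose also that $\hat Q(0)\to q_0$ and $(E_j^0(Tt)-\lambda_jTt)/a\to0$ locally uniformly, both in probability, and that
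\[
\frac Ta\Big(\lambda_j+\sum_kp_{kj}n_k\mu_k-n_j\mu_j\Big)\to\vartheta_j\in\mathbb R .
\]
Then $\hat Q\Rightarrow\mathcal R(\xi)$ with $\xi(t)=q_0+\vartheta t+(I-P^\top)B(t)$, where the components $B_j/\sqrt{v_j}$ are independent copies of the fractional Brownian motion $X_{\rm G}$.
\end{corollary}
\proof Station $j$ satisfies Condition~\ref{C2}(G) with $a\sqrt{v_j}/\mu_j$ in place of $a$. By Proposition~\ref{saturated}, $-\tilde N(T\cdot)/a\Rightarrow B$. By (\ref{between}), Condition~\ref{C3} holds and $\tilde\Phi_{kj}(N_k(T\cdot))/a\to0$ locally uniformly in probability. Hence $\hat{\mathcal X}\Rightarrow\xi$, and Theorem~\ref{network} applies. \qed

\begin{remark}{\rm
Theorem~\ref{network} does not require heavy tails. He \cite[Theorem~3]{He} proved that $\tilde N(T\cdot)/\sqrt{nT}$ converges to a Brownian motion as $n,T\to\infty$, provided that $\E[S^3]<\infty$ and $G(u)=O(u)$ near zero. For such stations, with comparable numbers of servers and $a=\sqrt{n_1T}$, the theorem gives reflected Brownian limits.}
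\end{remark}

\section{Conclusion}

We have found the limit law of the stationary waiting time in the $GI/GI/n$ queue with regularly varying service times of infinite variance, throughout the range from conventional heavy traffic up to, but not including, the Halfin--Whitt regime. The number of spare servers decides whether the limit is driven by a stable process, a Poisson integral or a fractional Brownian motion. The same comparison of lags gives functional limit theorems for networks.

Three questions remain. First, we assumed that the interarrival times have finite variance. If they are heavy-tailed too, the two sources of fluctuations compete, and further regimes should appear. Second, Theorem~\ref{network} concerns bounded time intervals and servers that start in equilibrium; we have not proved that the stationary distributions of the networks converge. Third, we have not determined the tail of the limit in Theorem~\ref{main}(2). In view of \cite{FK,Whitt00}, we expect its exponent to jump when $\beta$ crosses an integer.

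\end{document}
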